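\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fZ}{\mathfrak{Z}}
\newcommand{\fI}{\mathfrak{I}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
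\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\re}{Re}

\title[Restricting standard representations]{Restricting standard representations from a complex group to an arbitrary real form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G_{\RR}$ be a real form of a complex connected reductive group $G$. Mason-Brown defined functors $L_i\cR$ from representations of $G$ to representations of $G_{\RR}$, and computed their alternating sum for split $G_{\RR}$. We show that the alternating sum is zero for every other real form. We then compute the individual functors on standard modules. For any $G_{\RR}$, the result is a direct sum of copies of an explicit principal series, provided that the right infinitesimal character is regular for the complex roots. This condition is empty for split groups, and we prove that it is necessary for the formula. For quasi-split groups we determine the set of composition factors at all remaining parameters.
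\end{abstract}

\maketitle

\section{Introduction}

Let $G_{\RR}$ be a real form of a complex connected reductive algebraic group $G$, with Cartan involution $\theta$, and put $K=G^{\theta}$. Denote by $M_{fl}(G)$ and $M_{fl}(G_{\RR})$ the categories of finite-length $(\fg\times\fg,G_{\Delta})$-modules and $(\fg,K)$-modules. Subscripts $L$, $R$ and $\Delta$ refer to the left factor, the right factor and the diagonal. In \cite{MB1}, Mason-Brown introduces functors
$$L_i\cR: M_{fl}(G)\to M_{fl}(G_{\RR}),\qquad L_i\cR(X)=H_i(\fk_R,X),$$
and shows that they preserve unipotence. His main theorem concerns the homomorphism $\cR[X]=\sum_i(-1)^i[L_i\cR(X)]$ of Grothendieck groups. It says that if $G_{\RR}$ is split, then principal series correspond by
\begin{equation}\label{eq:MB}
\cR[I_{\CC}(\lambda,\nu)]=[I_{\RR}(\overline{\lambda},\tfrac12(\lambda+\nu))].
\end{equation}
Two questions remain: what happens for other real forms, and what are the individual modules $L_i\cR(X)$? We know of no later work on either.

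Let $r$ be the rank of $G$ minus the real rank of $G_{\RR}$, so that $r=0$ exactly when $G_{\RR}$ is split. Standard modules $S(\xi,\mu)$ for $G$ are indexed by their left and right infinitesimal characters. They are killed by every $L_i\cR$ unless $\mu$ is the infinitesimal character of a spherical representation of $G_{\RR}$.

In Section \ref{sec:standard}, we will prove our main result, Theorem \ref{thm:main}. For such $\mu$, suitably positioned and orthogonal to no complex root, it gives an isomorphism of modules
\begin{equation}\label{eq:intro}
L_i\cR(S(\xi,\mu))\simeq \wedge^{i-\ell(\xi)}(\CC^r)\otimes Y(\xi,\mu),\qquad i\geq 0.
\end{equation}
Here $Y(\xi,\mu)$ is an explicit principal series of $G_{\RR}$, and $\ell(\xi)$ is a degree of Borel--Weil--Bott type. For split groups, (\ref{eq:intro}) covers every standard module and implies (\ref{eq:MB}). One might hope that (\ref{eq:intro}) needs no regularity condition in general. We show that it does: for each excluded $\mu$, it fails for some $\xi$.

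In Section \ref{sec:nonsplit}, we will prove that $\cR=0$ whenever $G_{\RR}$ is not split. Together with (\ref{eq:MB}), this determines $\cR$ for all real forms.

In Section \ref{sec:singular}, we will treat the excluded $\mu$. We give a vanishing range and a lower bound on multiplicities for every real form. For quasi-split forms we add an upper bound, which determines the set of composition factors of each $L_i\cR(S(\xi,\mu))$. We do not determine the exact multiplicities at these parameters.

The proof of (\ref{eq:MB}) in \cite{MB1} uses equivariant K-theory and coherent families. Ours localizes the Koszul complex on the flag variety, in the manner of Beilinson and Bernstein \cite{BB}, and finds a principal series on the open $K$-orbit, as in \cite{HMSW}. (Localization on affine spherical varieties is used to study Lie algebra homology in \cite{Li}.) The main step is to show that the other orbits contribute nothing. This is done in Section \ref{sec:verma}, by combining the translation principle with Kostant's theorem on spherical principal series.

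\section{Principal series}\label{sec:principal}

Write $\fg=\fk\oplus\fp$ for the Cartan decomposition. Let $Q$ be the complexification of a minimal parabolic subgroup $Q_{\RR}\subset G_{\RR}$. Let $L=Q\cap\theta Q$ and $M=L\cap K$, so that $\fq=\fm\oplus\fa\oplus\fu$ with $\fa\subset\fp$. Choose a Cartan subalgebra $\ft\subset\fm$. Then $r=\dim\ft$. Let $H$ be the maximal torus with $\fh=\ft\oplus\fa$, and fix a Borel subgroup $H\subset B\subset Q$.

We write $\Delta^+\subset\Delta$ for the roots of $\fb$ and $\fg$, and $W$ for the Weyl group. A root is \emph{imaginary} if it lies in $\ft^*$, \emph{real} if it lies in $\fa^*$, and \emph{complex} otherwise. The imaginary roots form the root system $\Delta_{\fm}$ of $\fm$, with simple roots $\Pi$. We have $\rho=\rho_{\fm}+\rho_{\fu}$, with $\rho_{\fm}\in\ft^*$ and $\rho_{\fu}\in\fa^*$. Fix a bilinear form $(\ ,\ )$ on $\fh^*$ which is invariant under $W$ and $\theta$, and is rational and positive definite on $X^*(H)$. Put
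$$\Sigma=\rho_{\fm}+\fa^*\subset\fh^*.$$
The stabilizer $W_0$ of $\Sigma$ in $W$ restricts isomorphically onto the Weyl group of the restricted roots. The stabilizer of $\mu\in\fh^*$ is denoted by $W_{\mu}$.

A weight $\mu\in\fh^*$ is \emph{integrally dominant} if $\langle\mu,\alpha^{\vee}\rangle\notin\ZZ_{<0}$ for all $\alpha\in\Delta^+$. A weight $\mu=\rho_{\fm}+\nu\in\Sigma$ is \emph{positive} if $\re(\nu,\alpha)\geq0$ for all $\alpha\in\Delta^+$. It is \emph{$\CC$-regular} if $(\mu,\alpha)\neq0$ for all complex roots $\alpha$. Every $W_0$-orbit in $\Sigma$ contains a positive weight.

\subsection{The complex group}
For $\xi,\mu\in\fh^*$ with $\lambda=\xi-\mu\in X^*(H)$, let
\begin{equation}\label{eq:X}
X(\xi,\mu)=\Hom_{\fb\times\fb^-}\bigl(U(\fg\times\fg),\CC_{\xi+\rho}\boxtimes\CC_{-\mu-\rho}\bigr)_{G_{\Delta}\text{-finite}}.
\end{equation}
This is the principal series $I_{\CC}(\xi-\mu,\xi+\mu)$ of \cite{MB1}. As a $G_{\Delta}$-module it is $\Ind_H^G\CC_{\lambda}$. We turn the action of $\fg_R$ into a right action of $U(\fg)$ by changing its sign. The left and right infinitesimal characters of $X(\xi,\mu)$ are then $\xi$ and $\mu$.

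We use the following facts from \cite{Du}. The classes $[X(\xi,\mu)]$ span $KM_{fl}(G)$ and depend only on the $W$-orbit of $(\xi,\mu)$. For a simple root $\alpha$, we have $X(\xi,\mu)\simeq X(s_{\alpha}\xi,s_{\alpha}\mu)$ unless $\langle\xi,\alpha^{\vee}\rangle$ and $\langle\mu,\alpha^{\vee}\rangle$ are nonzero integers of the same sign.

Call $(\xi,\mu)$ \emph{standard} if there is no $\alpha\in\Delta^+$ for which both of these numbers are negative integers. The chambers for which a given pair is standard form a convex set, so $W$-conjugate standard pairs give isomorphic modules. For any pair $(\xi,\mu)$, we write $S(\xi,\mu)$ for the principal series attached to a standard conjugate. A pair is standard if $\re(\xi+\mu)$ is dominant, so $S(\xi,\mu)$ is the standard module of the Langlands classification. Also $S(\xi,\mu)=X(\xi,\mu)$ if $\mu$ is integrally dominant.

\subsection{The real group}
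We write $\Ind$ for normalized induction from $Q_{\RR}$ to $G_{\RR}$. Let $\mu=\rho_{\fm}+\nu\in\Sigma$ and $\lambda=\xi-\mu\in X^*(H)$. Put
$$\ell(\xi)=\#\{\alpha\in\Delta_{\fm}^+\mid\langle\xi,\alpha^{\vee}\rangle<0\}.$$
If $\xi$ is singular for $\Delta_{\fm}$, set $Y(\xi,\mu)=0$. Otherwise choose $w\in W(\Delta_{\fm})$ making $w(\lambda+\rho_{\fm})$ dominant for $\Delta_{\fm}^+$. Let $E_{\lambda}$ be the irreducible algebraic representation of $L$ of highest weight $w(\lambda+\rho_{\fm})-\rho_{\fm}$, and set
$$Y(\xi,\mu)=\Ind(E_{\lambda}\otimes e^{\nu}).$$
Note that $\fa$ acts on $E_{\lambda}\otimes e^{\nu}$ by $\xi|_{\fa}$. By the formula for induced characters, $[Y(\xi,\mu)]$ depends only on the $W_0$-orbit of $(\xi,\mu)$. If this class is nonzero, it determines the $W_0$-orbit of $\xi|_{\fa}$.

\subsection{The universal spherical module}
Let $P=U(\fg)/U(\fg)\fk$, so that
$$L_i\cR(X)=\Tor_i^{U(\fg)}(X,P).$$
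The algebra $D=P^K$ acts on $P$ by endomorphisms. Harish-Chandra's isomorphism identifies $D$ with the polynomial ring $\CC[\Sigma]^{W_0}$. The map from the center $\fZ\simeq\CC[\fh^*]^W$ of $U(\fg)$ to $D$ is then restriction to $\Sigma$. Its kernel $\fI$ is the ideal of $W\Sigma$. A central element acts on $\Tor$ in the same way through either argument, which gives the following.

\begin{lemma}\label{lem:support}
For any $(\fg\times\fg,G_{\Delta})$-module $X$, the right action of $\fI$ on $L_i\cR(X)$ is zero. In particular, if $X$ has right infinitesimal character $\mu\notin W\Sigma$, then $L_i\cR(X)=0$ for all $i$.
\end{lemma}

For $\mu\in\Sigma$, let $P_{\mu}=P\otimes_D\CC_{\mu}$. It depends only on $W_0\mu$. Write $m_{\beta}$ for the multiplicity of a restricted root $\beta$.

\begin{theorem}\label{thm:known}
The following are true:
\begin{itemize}
\item[(i)] \textup{(\cite{KR}, \cite{Ko})} $P\simeq\Ind_M^K(\CC)\otimes D$, compatibly with $K$ and $D$.
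\item[(ii)] \textup{(\cite{Ko}; see also \cite{He1})} $P_{\rho_{\fm}+\nu}\simeq\Ind(e^{\nu})$, unless for some indivisible positive restricted root $\beta$ one of the numbers
$$\frac{(\nu,\beta)}{(\beta,\beta)}+\frac{m_{\beta}}{2}+1,\qquad \frac{(\nu,\beta)}{(\beta,\beta)}+\frac{m_{\beta}}{2}+m_{2\beta}$$
lies in $2\ZZ_{\leq0}$. In particular, the isomorphism holds for positive weights.
\item[(iii)] \textup{(\cite{He2})} If $\fg_{\RR}$ is simple, then $\fZ\to D$ is surjective except in types \textup{EIII, EIV, EVII} and \textup{EIX}.
\end{itemize}
\end{theorem}

\begin{lemma}\label{lem:weights}
Let $\mu\in\Sigma$ be $\CC$-regular. Then
\begin{itemize}
\item[(i)] $W_{\mu}$ is generated by reflections in real roots. In particular $W_{\mu}\subset W_0$.
\item[(ii)] If $\mu\in w\Sigma$ for some $w\in W$, then $w\in W_0$.
\item[(iii)] If $\mu$ is positive, it is integrally dominant.
\end{itemize}
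\end{lemma}

\begin{proof}
No imaginary root is orthogonal to $\mu$, so every root orthogonal to $\mu$ is real. This proves (i).

For (ii), we may assume that $\fg_{\RR}$ is simple. If $\fZ\to D$ is onto, then $\Sigma/W_0\to\fh^*/W$ is injective, and (ii) follows from (i). Consider the four exceptions, all of which are simply laced. Put $\Pi'=w\Pi$. Then $\langle\mu,\alpha^{\vee}\rangle=1$ for all $\alpha\in\Pi\cup\Pi'$. Suppose that $\alpha\in\Pi$ and $\beta\in\Pi'$ are distinct and $(\alpha,\beta)>0$. Then $\beta-\alpha$ is a root orthogonal to $\mu$ but not to $\alpha$, which is impossible for a real root. So the elements of $\Pi\cup\Pi'$ have pairwise nonpositive inner products and lie in an open half-space. They therefore form a Dynkin diagram of finite type.

In types EIV, EVII and EIX, the set $\Pi$ has type $D_4$ and spans $\ft^*$. It suffices to show that $\Pi'=\Pi$. A connected Dynkin diagram contains at most one $D_4$. So if $\Pi'\neq\Pi$, the two sets are orthogonal, $\fg$ has type $E_8$, and $\mu=\rho_{\fm}+w\rho_{\fm}$. The roots outside $D_4\times D_4$ are the weights of tensor products of $8$-dimensional representations of the two factors. Each such representation of $D_4$ has a weight orthogonal to $\rho_{D_4}$. This yields a complex root orthogonal to $\mu$, a contradiction.

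In type EIII, $\fg$ has type $E_6$ and $\Pi$ has type $A_3$. Let $\delta=-w_{\Pi}\theta$, where $w_{\Pi}$ is the longest element of $W(\Delta_{\fm})$. This involution fixes $\Sigma$ pointwise and flips $\Pi$. Its conjugate $\delta'=w\delta w^{-1}$ also fixes $\mu$, so $\delta'=u\delta$ with $u\in W_{\mu}$. Now $u$ is trivial on $\ft^*$ and $\delta$ is trivial on $\fa^*$. Since $\delta$ and $\delta'$ have the same trace, $u=1$. Thus $\delta$ flips both $\Pi$ and $\Pi'$. An involution of a connected Dynkin diagram flips at most one $A_3$. Moreover, $\Pi$ and $\Pi'$ cannot be orthogonal, because a lattice of discriminant $3$ has no sublattice of the same rank and discriminant $16$. So $\Pi'=\Pi$. Hence $w$ fixes $\rho_{\fm}$ and commutes with $\theta=-w_{\Pi}\delta$, so $w\in W_0$.

For (iii), suppose that $\langle\mu,\alpha^{\vee}\rangle$ is a negative integer for some $\alpha\in\Delta^+$, and choose $\alpha$ to make this integer maximal. By positivity $\langle\rho_{\fm},\alpha^{\vee}\rangle<0$, so $\langle\beta,\alpha^{\vee}\rangle<0$ for some $\beta\in\Pi$. Then $\alpha^{\vee}+\beta^{\vee}$ is a positive coroot. By maximality $\mu$ vanishes on it, so it lies in $\fa$. It follows that $\langle\beta,\alpha^{\vee}\rangle=-2$ and $\alpha+\theta\alpha=-\beta$. If $e_{\alpha}$ is a root vector, then $[e_{\alpha},\theta e_{\alpha}]$ is a nonzero element of $\fp\cap\fm=0$, a contradiction.
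\end{proof}

\section{Homology of Verma modules}\label{sec:verma}

Let $\cB=G/B$. For $x\in\cB$, write $\fb_x=\fh_x\oplus\fn_x$ for the corresponding Borel subalgebra, with $\fh_x$ chosen $\theta$-stable. We use $\fb_x$ to identify $\fh_x$ with $\fh$. Let $V_x(\phi)$ be the Verma module for $\fb_x$ of highest weight $\phi-\rho$. We omit $x$ at the base point.

The $K$-orbit of the base point is the open orbit $O\simeq K/B_M$, where $B_M=B\cap M$. It is the preimage of the affine open orbit $K/M\subset G/Q$.

\begin{prop}\label{prop:verma}
Let $\mu=\rho_{\fm}+\nu\in\Sigma$ be positive and $\CC$-regular. If $x\notin O$, then
$$H_{\bullet}(\fk,V_x(-\mu))=0.$$
\end{prop}

We first prove two lemmas about a translate $\mu+\gamma$. Here $\gamma=2n\rho_{\fu}$, and $n>0$ is divisible enough that for all $w\in W_0$ the character $w\gamma$ of $L$ is trivial on $M$, and $(w\gamma,\beta)/(\beta,\beta)\in2\ZZ$ for every restricted root $\beta$.

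\begin{lemma}\label{lem:large}
If $x\notin O$ and $n$ is large, then $H_{\bullet}(\fk,V_x(-\mu-\gamma))=0$.
\end{lemma}

\begin{proof}
Let $\Psi$ be the set of roots of $\fh_x$ in $\fn_x\cap\theta\fn_x$, and put
$$h=\sum_{\alpha\in\Psi}\alpha^{\vee}=\rho_x^{\vee}+\theta\rho_x^{\vee}\in\fk\cap\fh_x.$$
Every root in $\Psi$ is positive on $h$. Let $\fq_x\supset\fb_x$ be the parabolic conjugate to $\fq$, with nilradical $\fu_x$. If no root of $\Psi$ occurred in $\fu_x$, we would have $\fu_x\cap\fp=0$. Then $\fk+\fq_x=\fg$, and so $x\in O$. Hence some root of $\Psi$ occurs in $\fu_x$, and $\rho_{\fu}(h)>0$.

By the Poincar\'e--Birkhoff--Witt theorem, the $\fk$-module $V_x(-\mu-\gamma)$ has an exhaustive increasing filtration with quotients
$$U(\fk)\otimes_{U(\fk\cap\fb_x)}\bigl(S^j(\fg/(\fk+\fb_x))\otimes\CC_{-\mu-\gamma-\rho}\bigr),\qquad j\geq0.$$
The homology of the $j$th quotient is computed by the complex
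$$\wedge(\fk\cap\fb_x)\otimes S^j(\fg/(\fk+\fb_x))\otimes\CC_{-\mu-\gamma-\rho}.$$
The space $\fg/(\fk+\fb_x)$ is dual to $\fp\cap\fn_x\subset\fn_x\cap\theta\fn_x$, so $h$ has negative eigenvalues on it. For large $n$, independently of $j$, all eigenvalues of $h$ on the complex therefore have negative real part. But $h$ acts by zero on homology.
\end{proof}

\begin{lemma}\label{lem:kostant}
For every $w\in W_{\mu}$, we have $\Ind(e^{\nu+w\gamma})\simeq P_{\mu+\gamma}$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:weights}(i), $w\nu=\nu$ and $P_{\mu+\gamma}=P_{\mu+w\gamma}$. Suppose that the criterion of Theorem \ref{thm:known}(ii) fails for $\nu+w\gamma$ at $\beta$. Then $(\nu+w\gamma,\beta)=(\nu+\gamma,w^{-1}\beta)$ is real and negative, so $w^{-1}\beta$ is negative. Thus $(\nu,\beta)=(\nu,w^{-1}\beta)$ is real, and is both $\geq0$ and $\leq0$. So $(\nu,\beta)=0$.

By the choice of $\gamma$, one of $m_{\beta}/2+1$ and $m_{\beta}/2+m_{2\beta}$ is now an even integer. The simple algebra of real rank one attached to $\beta$ is $\mathfrak{so}(k,1)$, $\mathfrak{su}(k,1)$, $\mathfrak{sp}(k,1)$ or $\mathfrak{f}_{4(-20)}$, with
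$$(m_{\beta},m_{2\beta})=(k-1,0),\quad(2k-2,1),\quad(4k-4,3),\quad(8,7).$$
So it is $\mathfrak{so}(k,1)$ with $k$ odd or $\mathfrak{su}(k,1)$ with $k$ even. In both cases one of the standard coordinates of $\rho_{\fm}$ is zero, and there is a complex root restricting to $\beta$ and orthogonal to $\rho_{\fm}$. This root is orthogonal to $\mu$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:verma}]
For $\fg$-modules $V$ and $V'$, put $T(V,V')=H_{\bullet}(\fg,V\otimes V')$. Then $T(V,P)=H_{\bullet}(\fk,V)$. If $V$ has infinitesimal character $-\phi$, then $\fZ$ acts on $T(V,V')$, through $V'$, by the character $\phi$.

Choose $\gamma$ as in Lemma \ref{lem:large}, and let $V=V_x(-\mu-\gamma)$. Then $T(V,P)=0$. By Theorem \ref{thm:known}(i), $P_{\mu+\gamma}$ has a finite resolution by sums of copies of $P$. So
\begin{equation}\label{eq:T}
T(V,P_{\mu+\gamma})=0.
\end{equation}

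Let $F$ be the irreducible representation of $G$ of highest weight $\gamma$. By Lemma \ref{lem:weights}(iii), $\mu$ is integrally dominant. Hence any difference $\mu-w\mu$ which lies in the root lattice is a sum of positive roots \cite[Sections 3.4 and 3.5]{Hu}. For a weight $\gamma'$ of $F$, this has two consequences.
\begin{itemize}
\item[(a)] If $\mu+\gamma'=w(\mu+\gamma)$, then $w\in W_{\mu}$ and $\gamma'=w\gamma$. Indeed, $w^{-1}\gamma'=\gamma+(\mu-w^{-1}\mu)$.
\item[(b)] If $\mu+\gamma-\gamma'=w\mu$, then $\gamma'=\gamma$. Indeed, $\gamma'=\gamma+(\mu-w\mu)$.
\end{itemize}

The module $F\otimes P_{\mu}\simeq F\otimes\Ind(e^{\nu})$ has a finite filtration with quotients $\Ind(F'\otimes e^{\nu})$, where $F'$ runs over the irreducible $L$-constituents of $F$. If $F'$ has highest weight $\gamma'$, this quotient has infinitesimal character $\mu+\gamma'$. By (a) and Lemma \ref{lem:kostant}, each quotient of infinitesimal character $\mu+\gamma$ is isomorphic to $P_{\mu+\gamma}$. The other quotients are killed by $T(V,-)$. So (\ref{eq:T}) gives
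$$T(V\otimes F,P_{\mu})=T(V,F\otimes P_{\mu})=0.$$
By (b), $V_x(-\mu)$ is a direct summand of $V\otimes F$. Hence $T(V_x(-\mu),P_{\mu})=0$.

Finally, $T(V_x(-\mu),P)$ is the homology of a bounded complex $C$ of free $D$-modules, and we have just shown that $C\otimes_D\CC_{\mu}$ is acyclic. The homology of $C$ is a module over $D\otimes_{\fZ}\CC_{\mu}$. By Lemma \ref{lem:weights}(ii), this is a local Artinian ring. The lowest nonzero homology group of $C$, if there were one, would remain nonzero after tensoring with $\CC_{\mu}$. It would then give nonzero homology in $C\otimes_D\CC_{\mu}$. So $C$ is acyclic.
\end{proof}

\section{Restriction of standard representations}\label{sec:standard}

By Lemma \ref{lem:support}, it suffices to consider the modules $S(\xi,\mu)$ with $\mu\in\Sigma$ positive. Exterior powers of negative degree are understood to be zero.

\begin{theorem}\label{thm:main}
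Let $G_{\RR}$ be any real form, and let $\mu\in\Sigma$ be positive.
\begin{itemize}
\item[(i)] If $\mu$ is $\CC$-regular, then for all $\xi\in\mu+X^*(H)$ and all $i$ there is an isomorphism of $(\fg,K)$-modules
$$L_i\cR(S(\xi,\mu))\simeq\wedge^{i-\ell(\xi)}(\ft)\otimes Y(\xi,\mu),$$
where $\wedge(\ft)$ carries the trivial action.
\item[(ii)] If $\mu$ is not $\CC$-regular, this formula fails for some $\xi$ and $i$, even in $KM_{fl}(G_{\RR})$.
\end{itemize}
\end{theorem}

We begin by moving the problem to $\cB$. For the moment, let $\mu\in\fh^*$ be any integrally dominant weight, and let $\lambda=\xi-\mu\in X^*(H)$. The action of $\fb$ on $\CC_{\xi+\rho}\otimes V(-\mu)$ integrates to $B$. Let $\cE$ be the associated $G$-equivariant quasi-coherent sheaf on $\cB$. Its sections are locally defined functions $f$ on $G$ with $f(gb)=b^{-1}f(g)$.

For $v\in\fg$, let $v_{\Delta}$ be the derivative of the $G$-action. Following Duflo and Vergne \cite{DV}, put
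$$(v_Rf)(g)=(\Ad(g^{-1})v)\cdot f(g),\qquad v_L=v_{\Delta}-v_R,$$
where the dot is the action on $V(-\mu)$. Since $[v_{\Delta},v'_R]=[v,v']_R$, these formulas define commuting actions of $\fg_L$ and $\fg_R$. The second action is $\cO_{\cB}$-linear. For the first, the equivariance of $f$ gives
\begin{equation}\label{eq:fiber}
(v_Lf)(g)=(\xi+\rho)(\Ad(g^{-1})v)\,f(g)\qquad\text{if }v\in\Ad(g)\fb.
\end{equation}

Let $\cK=\wedge(\fk_R)\otimes\cE$ be the Koszul complex of the $\fk_R$-action. It is a $K$-equivariant complex of locally free $\cO_{\cB}$-modules, and its differential commutes with $\fg_L$. Its fiber at $x$ computes $H_{\bullet}(\fk,V_x(-\mu))$.

\begin{lemma}\label{lem:model}
If $\mu$ is integrally dominant, then $L_i\cR(S(\xi,\mu))\simeq\mathbb{H}^{-i}(\cB,\cK)$.
\end{lemma}

\begin{proof}
The Verma module $V(-\mu)$ is simple \cite[Theorem 4.8]{Hu}, so it is isomorphic to the dual Verma module. Projection onto the highest weight space therefore identifies the $B$-module $\CC_{\xi+\rho}\otimes V(-\mu)$ with $\Ind_H^B\CC_{\lambda}$. Thus $\cE$ is the direct image of a line bundle on the affine variety $G/H$. It has no higher cohomology, and $\Gamma(\cB,\cE)=\Ind_H^G\CC_{\lambda}$.

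Consider the functional sending $f$ to the highest weight component of $f(1)$. By (\ref{eq:fiber}), it is a $\fb\times\fb^-$-map to $\CC_{\xi+\rho}\boxtimes\CC_{-\mu-\rho}$. Frobenius reciprocity gives a homomorphism $\Gamma(\cB,\cE)\to X(\xi,\mu)$, which is the identity on $\Ind_H^G\CC_{\lambda}$. The lemma follows.
\end{proof}

\begin{lemma}\label{lem:open}
If $\mu\in\Sigma$ is positive and $\CC$-regular, then $\mathbb{H}^{\bullet}(\cB,\cK)\simeq\mathbb{H}^{\bullet}(O,\cK)$.
\end{lemma}

\begin{proof}
The inclusion $j:O\to\cB$ is affine, being a base change of $K/M\to G/Q$. So it suffices to show that $\cK\otimes\cG$ is acyclic for $\cG=j_*\cO_O/\cO_{\cB}$. We prove this for every quasi-coherent $\cG$ supported outside $O$.

By Proposition \ref{prop:verma} and equivariance, the restriction of $\cK$ to any orbit other than $O$ is acyclic. It is a bounded complex of flat sheaves, so it stays acyclic after tensoring with the residue field of any scheme-theoretic point of that orbit. By passage to direct limits, d\'evissage and Noetherian induction, we may assume that $\cG=\cO_Z$ for an integral subvariety $Z\subset\cB\setminus O$, and that the claim is known for smaller supports. The quotient $\CC(Z)/\cO_Z$ is a union of coherent sheaves of smaller support. The claim holds for this quotient and for $\CC(Z)$, hence for $\cO_Z$.
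\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose that $\mu$ is $\CC$-regular. By Lemma \ref{lem:weights}(iii), both preceding lemmas apply. The homology sheaves $\cH_q$ of $\cK|_O$ are $K$-equivariant, so they are determined by their fibers at the base point.

Write $\fb_{\fm}=\ft\oplus\fn_{\fm}$ for the Lie algebra of $B_M$, and let $m=\dim\fn_{\fm}$. We have $\fg=\fk+\fb$ and $(\mu+\rho)|_{\ft}=2\rho_{\fm}$. Therefore $V(-\mu)\simeq U(\fk)\otimes_{U(\fb_{\fm})}\CC_{-2\rho_{\fm}}$, and
$$H_q(\fk,V(-\mu))=H_q(\fb_{\fm},\CC_{-2\rho_{\fm}})=\wedge^{q-m}(\ft)\otimes\wedge^m(\fn_{\fm})\otimes\CC_{-2\rho_{\fm}}.$$
For the last equality, note that the right side is the $\ft$-weight zero part of the standard complex, and that the differential vanishes on it.

In the fiber of $\cE$, the group $B_M$ acts on the highest weight line by $\lambda$. Hence $\cH_q\simeq\wedge^{q-m}(\ft)\otimes\mathcal{L}$, where $\mathcal{L}$ is the line bundle on $K/B_M$ with fiber $\CC_{\lambda+2\rho_{\fm}}$.

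Now apply the Borel--Weil--Bott theorem on $M/B_M=Q/B$. Since $\fb$ contains the positive roots, the cohomology of $\mathcal{L}|_{Q/B}$ is zero if $\lambda+\rho_{\fm}$ is singular for $\Delta_{\fm}$. Otherwise it is $E_{\lambda}|_M$, in degree $p=m-\ell(\xi)$. The base $K/M$ is affine. So in the first case $\cH_q$ has no cohomology on $O$, and (i) holds. In the second case its only cohomology is
$$H^p(O,\cH_q)=\wedge^{q-m}(\ft)\otimes\Ind_M^KE_{\lambda}.$$
The hypercohomology spectral sequence degenerates, and identifies this module with $L_{q-p}\cR(S(\xi,\mu))$. If $i=q-p$, then $q-m=i-\ell(\xi)$.

It remains to identify the $\fg$-action. The subalgebra $\fq_L$ preserves the ideal sheaf of $Q/B$. So the restriction map
$$H^p(O,\cH_q)\to H^p(Q/B,\cH_q|_{Q/B})=\wedge^{q-m}(\ft)\otimes E_{\lambda}$$
is a map of $(\fq,M)$-modules. By (\ref{eq:fiber}), $\fu$ acts on the target by zero and $\fa$ acts by $\xi|_{\fa}+\rho_{\fu}$. Frobenius reciprocity gives a $(\fg,K)$-map
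$$H^p(O,\cH_q)\to\wedge^{q-m}(\ft)\otimes Y(\xi,\mu).$$
It is the identity on $\wedge^{q-m}(\ft)\otimes\Ind_M^KE_{\lambda}$. This proves (i).

For (ii), let $\alpha$ be a complex root orthogonal to $\mu$. Then $S(\xi,\mu)=S(s_{\alpha}\xi,\mu)$ for all $\xi$. If the formula always held, summing over $i$ would give $[Y(\xi,\mu)]=[Y(s_{\alpha}\xi,\mu)]$. The quadratic form $\kappa(\xi)=(\xi|_{\fa},\xi|_{\fa})$ would then satisfy $\kappa(s_{\alpha}\xi)=\kappa(\xi)$ for all $\xi\in\mu+X^*(H)$ regular for $\Delta_{\fm}$. These $\xi$ are Zariski dense in $\fh^*$. So $s_{\alpha}$ would preserve $\kappa$ and its radical $\ft^*$. This forces $\alpha$ to be real or imaginary, a contradiction.
\end{proof}

A split group has $\ft=0$ and no complex roots. In the notation of \cite{MB1}, we obtain the following.

\begin{cor}\label{cor:split}
Let $G_{\RR}$ be split, and suppose that $\re(\nu-\lambda)$ is dominant. Then
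$$L_0\cR(I_{\CC}(\lambda,\nu))\simeq I_{\RR}(\overline{\lambda},\tfrac12(\lambda+\nu)),\qquad L_i\cR(I_{\CC}(\lambda,\nu))=0\quad(i>0).$$
\end{cor}

Every standard module is of this form. Both sides of (\ref{eq:MB}) are $W$-invariant, so we recover (\ref{eq:MB}).

\begin{rmk}
The restriction to standard modules is needed. The principal series $X(-\rho,-\rho)$ contains the trivial representation, so it has nonzero $\fk_R$-homology in the top degree $\dim\fk$.
\end{rmk}

\section{Case of non-split groups}\label{sec:nonsplit}

The remaining arguments use deformations. Let $\fc\subset\fh^*$ be a linear subspace, and let $A$ be the completed local ring of $\fc$ at $0$. In (\ref{eq:X}), replace $(\xi,\mu)$ by $(\xi+\eta,\mu+\eta)$, where $\eta$ is the tautological $A$-valued point of $\fc$. We get a module $X_A$ over $A$. As a $G_{\Delta}$-module it is $\Ind_H^G(\CC_{\lambda})\otimes A$, and its special fiber is $X(\xi,\mu)$. The center $\fZ$ acts on the right through evaluation at $\mu+\eta$.

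If $\fc$ is a line, so that $A=\CC[[t]]$, put $N_i=H_i(\fk_R,X_A)$. There are exact sequences
\begin{equation}\label{eq:les}
0\to N_i/tN_i\to L_i\cR(X(\xi,\mu))\to\ker(t|N_{i-1})\to0.
\end{equation}

\begin{theorem}\label{thm:euler}
If $G_{\RR}$ is not split, then $\cR:KM_{fl}(G)\to KM_{fl}(G_{\RR})$ is zero.
\end{theorem}

\begin{proof}
It suffices to treat $X(\xi,\mu)$. Since $r>0$, we can choose a line $\fc$ with $\mu+\fc\not\subset W\Sigma$. Some element of $\fI$ then acts on $X_A$ by a nonzero element of $\CC[[t]]$. By Lemma \ref{lem:support}, each $N_i$ is killed by a power of $t$. By (\ref{eq:les}), $N_i/tN_i$ has finite length, and hence so does $N_i$. Therefore $[N_i/tN_i]=[\ker(t|N_i)]$. The alternating sum of the sequences (\ref{eq:les}) gives $\cR[X(\xi,\mu)]=0$.
\end{proof}

\section{Case of singular infinitesimal character}\label{sec:singular}

For $\mu\in\fh^*$, let
$$\mathcal{W}(\mu)=W_0\backslash\{w\in W\mid w\mu\in\Sigma\}.$$
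This set indexes the translates $w^{-1}\Sigma$ which pass through $\mu$. In the setting of Theorem \ref{thm:main}(i) it has one element. Inequalities in $KM_{fl}(G_{\RR})$ are to be read multiplicity by multiplicity.

\begin{theorem}\label{thm:singular}
Let $S=S(\xi,\mu)$ be any standard module. The following are true:
\begin{itemize}
\item[(i)] $L_i\cR(S)=0$ for $i>\dim(\fb\cap\fk)$.
\item[(ii)] For every $i$ and every $w\in\mathcal{W}(\mu)$,
$$[L_i\cR(S)]\geq\binom{r}{i-\ell(w\xi)}[Y(w\xi,w\mu)].$$
\item[(iii)] If $G_{\RR}$ is quasi-split, then
$$[L_i\cR(S)]\leq\binom{r}{i}\sum_{w\in\mathcal{W}(\mu)}[Y(w\xi,w\mu)].$$
\end{itemize}
In particular, if $G_{\RR}$ is quasi-split and $0\leq i\leq r$, an irreducible representation occurs in $L_i\cR(S)$ if and only if it occurs in one of the $Y(w\xi,w\mu)$.
\end{theorem}

After conjugating $(\xi,\mu)$, we may assume that $\mu$ is integrally dominant, so that $S=X(\xi,\mu)$. We need two lemmas on its deformations.

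\begin{lemma}\label{lem:finite}
The $K$-isotypic components of $H_i(\fk_R,X_A)$ are finitely generated over $A$.
\end{lemma}

\begin{proof}
As a right $U(\fg)$-module, $X(\xi,\mu)$ is generated by finitely many $G_{\Delta}$-isotypic components. By Nakayama's lemma, applied to each isotypic component, the same holds for $X_A$ over the Noetherian ring $U(\fg)\otimes A$. So $X_A$ has an equivariant resolution by right modules $F_i\otimes U(\fg)\otimes A$, with each $F_i$ a finite-dimensional representation of $G$. Hence $H_i(\fk_R,X_A)$ is a subquotient of $F_i\otimes P\otimes A$. By Theorem \ref{thm:known}(i), its isotypic components are finitely generated over $\fZ\otimes A$. Finally, $\fZ$ acts through $A$.
\end{proof}

Let $\mathbb{F}$ be an algebraic closure of $\CC((t))$. A \emph{lattice} in a finite-length $(\fg,K)$-module $V$ over $\mathbb{F}$ is a $(\fg,K)$-module $N$ over $\CC[[t]]$, with isotypic components free of finite rank, such that $N\otimes\mathbb{F}\simeq V$. The class $\mathrm{sp}(V)=[N/tN]$ is independent of $N$. This is the Brauer--Nesbitt argument: multiplicities are determined by the traces of the Hecke algebra on isotypic components, and those traces depend only on $V$.

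For $w\mu\in\Sigma$, call $\eta\in w^{-1}\fa^*$ \emph{general} if it is orthogonal to no root outside $w^{-1}\Delta_{\fm}$.

\begin{lemma}\label{lem:generic}
Let $\eta\in w^{-1}\fa^*$ be general, and let $X_{\mathbb{F}}$ be the principal series over $\mathbb{F}$ with parameter $(\xi+t\eta,\mu+t\eta)$. Then
$$\mathrm{sp}(L_i\cR(X_{\mathbb{F}}))=\binom{r}{i-\ell(w\xi)}[Y(w\xi,w\mu)].$$
\end{lemma}

\begin{proof}
The data $(G,\theta,Q,B,H)$ have a model over $\overline{\mathbb{Q}}$, and all our modules are defined algebraically. Choose an isomorphism $\mathbb{F}\simeq\CC$ over $\overline{\mathbb{Q}}$. The weight $\mu+t\eta$ is integrally dominant, so $X_{\mathbb{F}}$ is standard. The weight $w(\mu+t\eta)$ is a regular element of $\Sigma(\mathbb{F})$. We can make it positive by changing $w$ within its coset $W_0w$, which does not affect the right side of the formula. Theorem \ref{thm:main}(i) now expresses $L_i\cR(X_{\mathbb{F}})$ as a multiple of $Y(w\xi+tw\eta,w\mu+tw\eta)$. The same principal series, formed over $\CC[[t]]$, is a lattice with reduction $Y(w\xi,w\mu)$.
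\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:singular}]
For (i) we use a dimension count similar to the one in \cite{MB2}. Give $V(-\mu)$ its Poincar\'e--Birkhoff--Witt filtration, and put $\fk_R$ in degree $1$. Up to a line bundle, $\mathrm{gr}\,\cK$ is the Koszul complex of the moment map $T^*\cB\to\fk^*$. The zero fiber of this map is the union of the conormal bundles to the finitely many $K$-orbits, so it has codimension $\dim\cB$. Hence $\mathrm{gr}\,\cK$ has no homology above degree $\dim\fk-\dim\cB=\dim(\fb\cap\fk)$. The same then holds for $\cK$, and (i) follows from Lemma \ref{lem:model}.

For (ii), deform over $\CC[[t]]$ in a general direction $\eta\in w^{-1}\fa^*$. By Lemma \ref{lem:finite}, the quotient of $N_i$ by its torsion is a lattice in $L_i\cR(X_{\mathbb{F}})$. Its reduction is a quotient of $N_i/tN_i$. Now apply (\ref{eq:les}) and Lemma \ref{lem:generic}.

For (iii), we have $\fm=\ft$, $\Sigma=\fa^*$ and $\dim(\fb\cap\fk)=r$. If $\fa=0$, then $G$ is a torus and Theorem \ref{thm:main} applies. Otherwise, choose $\fc\subset\fh^*$ of dimension $r+1$ meeting each $w^{-1}\fa^*$, for $w\in\mathcal{W}(\mu)$, transversally in a line $\CC\eta_w$ with $\eta_w$ general. The $\eta_w$ are regular, so these lines are distinct by Lemma \ref{lem:weights}(ii). Choose linear coordinates $t,y_1,\dots,y_r$ on $\fc$ and scale the $\eta_w$ so that $t(\eta_w)=1$.

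The zero set of $\fI A$ is the union of these lines. At their generic points, the map $\fh^*\to\fh^*/W$ is \'etale and only one translate of $\Sigma$ is present. By transversality, $\fI A$ is therefore reduced at these points. Consequently $A/(\fI A+tA)$ is Artinian, and
\begin{equation}\label{eq:product}
(A/\fI A)[t^{-1}]\simeq\prod_{w\in\mathcal{W}(\mu)}\CC((t)).
\end{equation}

Let $C=\wedge(\fk_R)\otimes X_A$ and $N=H_0(C)$. Each $K$-isotypic component of $C$ is a bounded complex of free $A$-modules with finitely generated homology. By (i), it is quasi-isomorphic to a minimal complex of finite free modules in degrees $0,\dots,r$. Modulo $t$, we get a complex of length at most $r$ over $\CC[[y_1,\dots,y_r]]$. Its homology has finite length, by Lemma \ref{lem:support}. The acyclicity lemma of Peskine and Szpiro \cite{PS} says that such a complex is exact in positive degrees.

Thus $C/tC$ is quasi-isomorphic to $N/tN$, and $t$ is injective on $N$. It follows that the isotypic components of $N$ are free of finite rank over $\CC[[t]]$. By (\ref{eq:product}) and the right exactness of $H_0$, the module $N$ is a lattice in the direct sum of the modules $L_0\cR(X_{\mathbb{F}})$ attached to the $\eta_w$. Lemma \ref{lem:generic} gives
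$$[N/tN]=\sum_{w\in\mathcal{W}(\mu)}[Y(w\xi,w\mu)].$$
Finally, $L_i\cR(S)$ is the $i$th Koszul homology of $y_1,\dots,y_r$ acting on $N/tN$. So it is a subquotient of $\wedge^i(\CC^r)\otimes N/tN$. This proves (iii). The last assertion follows from (ii) and (iii), since $\ell=0$ for quasi-split groups.
\end{proof}

\begin{rmk}
The failure in Theorem \ref{thm:main}(ii) cannot in general be repaired by choosing a different principal series. Take $G_{\RR}=SU(2,1)$ and $S=S(\rho,0)$. Here $r=1$, and the modules $Y(w\rho,0)$ represent all the principal series characters of infinitesimal character $\rho$. By Theorem \ref{thm:singular} and the subquotient theorem, both $L_0\cR(S)$ and $L_1\cR(S)$ contain all six irreducible representations of this infinitesimal character. A principal series of $SU(2,1)$ has at most four composition factors \cite{Co}.
\end{rmk}

\end{document}
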